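\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\ind}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\LG}{\mathcal G}
\newcommand{\LN}{\mathcal N}
\newcommand{\LS}{\mathcal S}
\newcommand{\LT}{\mathcal T}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Gauge-twisted and conditioned free fields: a short proof]
{A short proof of the equivalence between gauge-twisted and
topologically conditioned Gaussian free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

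\begin{abstract}
We give a short proof of a theorem of Lupu. On a metric graph, the Gaussian
free field twisted by a $\{-1,1\}$-valued gauge field has the same absolute
value, in law, as the ordinary free field conditioned to have no loop of
holonomy $-1$ in its sign clusters, and the conditioning event has for
probability the ratio of the two partition functions. Our proof consists of a
change of signs at the vertices and the reflection principle on the edges. It
needs no approximation, no loop soup and no Ising or random cluster model.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec intro}

In this note we give an elementary proof of the main theorem of Lupu
\cite{Lup22}, which identifies a Gaussian free field (GFF) twisted by signs
with an ordinary GFF conditioned on the topology of its sign clusters.

Fix a finite connected simple graph $\LG=(V,E)$, conductances $C(e)>0$, and a
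partition of $V$ into two non-empty sets $V_{\rm int}$ and $V_{\partial}$.
Name the endpoints of each edge $e_-$ and $e_+$, in any order. Let $\LS_0$ be
the space of functions $\varphi:V\to\R$ that vanish on $V_\partial$, with its
Lebesgue measure $d\varphi=\prod_{x\in V_{\rm int}}d\varphi(x)$. For a
\textit{gauge field} $\sigma\in\{-1,1\}^E$, the \textit{twisted GFF}
$\phi_\sigma$ is the random element of $\LS_0$ with law
\begin{equation}
\label{Eq law}
\frac{1}{Z_\sigma}\prod_{e\in E}
\exp\Big(-\frac12 C(e)\big(\sigma(e)\varphi(e_+)-\varphi(e_-)\big)^2\Big)
\,d\varphi .
\end{equation}

In the \textit{metric graph} $\widetilde{\LG}$, the edge $e$ becomes a closed
segment $I_e$ of length $r_e=C(e)^{-1}$, which we parametrize by $[0,r_e]$
from $e_-$ to $e_+$. Given $\phi_\sigma$, sample independent standard Brownian
bridges
\begin{equation}
\label{Eq bridges}
B_e \ \text{ of duration } r_e, \ \text{ from } \phi_\sigma(e_-)
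\ \text{ to } \sigma(e)\phi_\sigma(e_+), \qquad e\in E .
\end{equation}
The \textit{twisted metric graph GFF} $\tilde\phi_\sigma$ of
\cite[Section 3.1]{Lup22} equals $B_e$ on the first half of $I_e$ and
$\sigma(e)B_e$ on the second half. It extends $\phi_\sigma$. Its absolute
value is $|B_e|$ on $I_e$, and is continuous on $\widetilde{\LG}$. When
$\sigma\equiv1$ we omit the subscript $\sigma$, so that $\tilde\phi$ is the
ordinary metric graph GFF of \cite{Lup16} and $Z$ is its partition function.

The \textit{holonomy} $\hol^\sigma(\wp)$ of a nearest-neighbor path $\wp$ is
the product of the $\sigma(e)$ over its steps. The end-to-end crossings of
segments $I_e$ made by a continuous loop in $\widetilde{\LG}$ form a closed
nearest-neighbor path, possibly empty, and this defines the holonomy of the
loop. Write $\LT_\sigma$ for the set of continuous functions
$f:\widetilde{\LG}\to\R$ such that $\{f\neq0\}$ contains no loop of holonomy
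$-1$.

\begin{mainthm}[Lupu, \cite{Lup22}]
\label{Thm main}
For every $\sigma\in\{-1,1\}^E$,
\[
\PP(\tilde\phi\in\LT_\sigma)=\frac{Z_\sigma}{Z},
\]
and the law of $|\tilde\phi|$ given $\{\tilde\phi\in\LT_\sigma\}$ is the law
of $|\tilde\phi_\sigma|$.
\end{mainthm}

The detailed statement in \cite[Section 3.4]{Lup22} also writes $Z_\sigma/Z$
in terms of determinants, of the loop measure and of a double cover. These
expressions are proved in Proposition \ref{Prop ratio}. The signs of
$\tilde\phi_\sigma$ are recovered in Corollary \ref{Cor signs}.

The idea of our proof is the following. By the reflection principle, the value
of $\sigma$ is irrelevant on an edge where the field has a zero. On
$\LT_\sigma$, a gauge transformation moves all the signs $-1$ to such edges.
So the twisted and the ordinary models give the same weights on $\LT_\sigma$,
and the twisted model gives no weight to anything else.

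Three proofs are given in \cite{Lup22}. The first removes an interval of
length $2\varepsilon$ from each edge with $\sigma(e)=-1$, computes
Radon--Nikodym derivatives, recolors the sign clusters and lets
$\varepsilon\to0$. The second combines the metric graph versions of the
isomorphism theorems of Le Jan \cite{LJ11} and of Kassel and L\'evy
\cite{KL21}. The third, sketched in \cite[Section 4]{Lup22}, is the closest to
ours. It conditions on $|\phi|$ and uses the theorem of Lupu and Werner
\cite{LW16} that the edges without zeros then form an FK-Ising configuration.
It then applies a twisted Edwards--Sokal coupling, pointed out to Lupu by Lis
(see also \cite{New94}), and integrates a ratio of Ising partition functions.
One can also deduce the value of $\PP(\tilde\phi\in\LT_\sigma)$ from a later
result of Werner \cite{Wer25}: given the occupation field of the critical loop
soup, the edges crossed an odd number of times form a uniform even subgraph of
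the edges without zeros.

We use none of these results. Our two lemmas, Harary's criterion \cite{Har53}
and the reflection principle, are classical and are proved below. They also
lie behind the two couplings used in the third proof, and our contribution is
to observe that they give the theorem directly. There is no hitting probability
to compute and there are no clusters to count. The probability and the
conditional law, inside the edges included, come from a single identity between
measures.

Let us indicate where the other ingredients come from. Comparing the endpoint
values $(a,b)$ and $(a,-b)$ is a familiar way to obtain connection
probabilities on metric graphs; see \cite{Lup16,LW18,Wer25}. Gauge covariance,
and the use of the intermediate value theorem to show that
$|\tilde\phi_\sigma|\in\LT_\sigma$, are in \cite{Lup22}, where the latter is
done on a double cover. For an application of Theorem \ref{Thm main} to
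CLE$_4$, see \cite{AL26}. The intensity doubling conjecture that it suggested
is proved in \cite{LW25}.

\medskip

Here is the plan. Section \ref{Sec prelim} contains the two lemmas. Theorem
\ref{Thm main} is proved in Section \ref{Subsec proof}, and the other
expressions for $Z_\sigma/Z$ in Section \ref{Subsec ratio}. In Section
\ref{Sec signs} we follow the signs through the same argument.

\section{Preliminaries}
\label{Sec prelim}

\subsection{On gauge transformations and the event $\LT_\sigma$}

A family of signs $\tau\in\{-1,1\}^V$ acts on gauge fields by
\[
(\tau\cdot\sigma)(e)=\tau(e_-)\sigma(e)\tau(e_+).
\]
Let $\LN_\sigma$ be the set of continuous functions on $\widetilde{\LG}$ that
have a zero in $I_e$ for every edge $e$ with $\sigma(e)=-1$. A zero at an
endpoint of $I_e$ counts. The set $\LN_\sigma$ is closed for the uniform norm.
The next lemma restates Harary's criterion for a signed graph to be balanced
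\cite{Har53}.

\begin{lemma}
\label{Lem balance}
We have $\LT_\sigma=\bigcup_{\tau\in\{-1,1\}^V}\LN_{\tau\cdot\sigma}$.
\end{lemma}

\begin{proof}
Fix $f$, and call an edge $e$ \textit{open} if $f$ has no zero in $I_e$. Then
$f\in\LT_\sigma$ means that every closed path of open edges has holonomy $1$,
and $f\in\LN_{\tau\cdot\sigma}$ means that $\sigma(e)=\tau(e_-)\tau(e_+)$ for
every open $e$. The second property implies the first by telescoping.
Conversely, assume the first, and choose a root in each connected component of
the graph formed by $V$ and the open edges. All open paths from the root to a
vertex $x$ of its component have the same holonomy. Call it $\tau(x)$.
Appending an open edge $e$ to a path that ends at $e_-$ gives
$\tau(e_+)=\tau(e_-)\sigma(e)$.
\end{proof}

\subsection{Reflection of Brownian bridges}

For $e\in E$ and $a,b\in\R$, let $\W_e^{a,b}$ be the law of the Brownian
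bridge of duration $r_e$ from $a$ to $b$, multiplied by
$\exp(-\frac12C(e)(b-a)^2)$. Let $H_e$ be the set of continuous paths
$w:[0,r_e]\to\R$ that have a zero. Let $T(w)$ be the first zero of $w$, with
$T(w)=+\infty$ outside $H_e$, and let $Rw$ be the path equal to $w$ up to time
$T(w)$ and to $-w$ afterwards. The \textit{reflection principle} says that $R$
preserves the law $\PP_a$ of Brownian motion started from $a$
\cite[Section 2.2]{MP10}. For bridges it takes the following standard form,
where $\ind_H\W$ denotes the restriction of a measure $\W$ to a set $H$.

\begin{lemma}
\label{Lem reflect}
The map $w\mapsto-w$ sends $\W_e^{a,b}$ to $\W_e^{-a,-b}$. The map $R$ sends
$\ind_{H_e}\W_e^{a,b}$ to $\ind_{H_e}\W_e^{a,-b}$.
\end{lemma}

\begin{proof}
The first claim is the symmetry of Brownian motion. For the second, write
$r=r_e$ and let $(\mathcal F_t)$ be the natural filtration. On $\mathcal F_t$,
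for $t<r$, the density of $\W_e^{a,b}$ with respect to $\PP_a$ is
\[
\sqrt{\frac{r}{r-t}}\,\exp\Big(-\frac{(b-w(t))^2}{2(r-t)}\Big).
\]
On $\{T\leq t\}$, replacing $w$ by $Rw$ in this density amounts to replacing
$b$ by $-b$. Since $R$ is an involution that preserves $T$ and $\PP_a$,
\[
\W_e^{a,b}(Rw\in F,\ T\leq t)=\W_e^{a,-b}(w\in F,\ T\leq t),
\qquad F\in\mathcal F_s,\quad s\leq t<r .
\]
Let $t\uparrow r$. The algebra $\bigcup_{s<r}\mathcal F_s$ generates the Borel
sets, so the claim holds on $\{T<r\}$. The remaining set $\{T=r\}$ is null for
both measures if $b\neq0$. If $b=0$, the two measures are equal and $R$ is the
identity on that set.
\end{proof}

Let $\nu_e^{a,b}$ be the image of $\W_e^{a,b}$ under $w\mapsto|w|$. Since
$|{-w}|=|Rw|=|w|$, Lemma \ref{Lem reflect} gives
\begin{equation}
\label{Eq sym}
\nu_e^{a,b}=\nu_e^{-a,-b},
\qquad\qquad
\ind_{H_e}\nu_e^{a,b}=\ind_{H_e}\nu_e^{a,-b}.
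\end{equation}

\section{Equivalence between gauge twisting and topological conditioning}
\label{Sec results}

\subsection{Proof of Theorem \ref{Thm main}}
\label{Subsec proof}

Let $M_\sigma$ be $Z_\sigma$ times the law of $|\tilde\phi_\sigma|$, and $M$
be $Z$ times the law of $|\tilde\phi|$. It suffices to prove that
\begin{equation}
\label{Eq main}
M_\sigma=\ind_{\LT_\sigma}M .
\end{equation}
Indeed, the total masses give $Z_\sigma=Z\,\PP(\tilde\phi\in\LT_\sigma)$, and
dividing \eqref{Eq main} by $Z_\sigma>0$ gives the conditional law.

Identify a function on $\widetilde{\LG}$ with the family of its restrictions
to the segments $I_e$. The definitions \eqref{Eq law} and \eqref{Eq bridges}
then read
\begin{equation}
\label{Eq product}
M_\sigma=\int_{\LS_0}\ \bigotimes_{e\in E}
\nu_e^{\varphi(e_-),\,\sigma(e)\varphi(e_+)}\ d\varphi .
\end{equation}
The following three facts hold for every gauge field $\sigma$.

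\smallskip
(a) \textit{For every $\tau$, $M_{\tau\cdot\sigma}=M_\sigma$.}
In the integral \eqref{Eq product} for $M_{\tau\cdot\sigma}$, replace
$\varphi$ by $\tau\varphi$, which preserves $d\varphi$. The factor of the edge
$e$ becomes $\nu_e^{sa,sb}$, where $s=\tau(e_-)$, $a=\varphi(e_-)$ and
$b=\sigma(e)\varphi(e_+)$. This is $\nu_e^{a,b}$ by the first identity in
\eqref{Eq sym}.

\smallskip
(b) \textit{We have $\ind_{\LN_\sigma}M_\sigma=\ind_{\LN_\sigma}M$.}
Restricting \eqref{Eq product} to $\LN_\sigma$ restricts to $H_e$ each factor
with $\sigma(e)=-1$. By the second identity in \eqref{Eq sym}, the sign
$\sigma(e)$ can then be erased from that factor.

\smallskip
(c) \textit{The measure $M_\sigma$ is carried by $\LT_\sigma$.}
Write $\phi_\sigma=\tau|\phi_\sigma|$ with a random $\tau\in\{-1,1\}^V$. If
$(\tau\cdot\sigma)(e)=-1$, the two end values of $B_e$ have product
$-|\phi_\sigma(e_-)\phi_\sigma(e_+)|\leq0$, so $B_e$ has a zero. Hence
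$|\tilde\phi_\sigma|$ belongs to $\LN_{\tau\cdot\sigma}$, which is contained
in $\LT_\sigma$ by Lemma \ref{Lem balance}.

\smallskip
Now fix any $\tau\in\{-1,1\}^V$. By (a), and by (b) applied to
$\tau\cdot\sigma$,
\[
\ind_{\LN_{\tau\cdot\sigma}}M_\sigma
=\ind_{\LN_{\tau\cdot\sigma}}M_{\tau\cdot\sigma}
=\ind_{\LN_{\tau\cdot\sigma}}M .
\]
So $M_\sigma$ and $M$ have the same restriction to the finite union
$\bigcup_\tau\LN_{\tau\cdot\sigma}$, which is $\LT_\sigma$ by Lemma
\ref{Lem balance}. Together with (c), this is \eqref{Eq main}. \qed

\subsection{Determinants, double cover and measure on loops}
\label{Subsec ratio}

The other forms of the result in \cite{Lup22} are rewritings of the number
$Z_\sigma/Z$ that do not involve the metric graph. They are known
\cite{LJ11,KL21,Lup22}, and we derive them for completeness.

Let $A_\sigma$ be minus the twisted Laplacian on $\LS_0$:
\[
(A_\sigma\varphi)(x)=\sum_{e=\{x,y\}\in E}C(e)
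\big(\varphi(x)-\sigma(e)\varphi(y)\big),\qquad x\in V_{\rm int}.
\]
It is symmetric, with quadratic form
$\sum_eC(e)(\sigma(e)\varphi(e_+)-\varphi(e_-))^2$. This form vanishes only if
$|\varphi|$ is constant, hence zero. So $A_\sigma$ is positive definite. Its
inverse is the Green's function $G_\sigma$, a matrix indexed by $V_{\rm int}$.

The \textit{double cover} of $\LG$ has vertex set $V\times\{-1,1\}$. For each
$e\in E$ and $s=\pm1$, it has an edge of conductance $C(e)$ between $(e_-,s)$
and $(e_+,\sigma(e)s)$. Set $\psi(x,s)=(x,-s)$. Let $A^{\rm db}_\sigma$ be
minus the ordinary Laplacian of the cover, acting on the functions $f$ that
vanish above $V_\partial$. Let $\LS_+$ and $\LS_-$ be the subspaces of such
functions with $f\circ\psi=f$ and $f\circ\psi=-f$ respectively. Let
$\mathcal D$ be any set made of one lift of each vertex of $V_{\rm int}$.

Let $p(t,\cdot,\cdot)$ and $p^{\rm db}_\sigma(t,\cdot,\cdot)$ be the kernels
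of $e^{-tA}$ and $e^{-tA^{\rm db}_\sigma}$. They are the transition
probabilities of the walks on $\LG$ and on its cover that jump at rates $C(e)$
and are killed at the boundary. If $\PP_t^{x,x}$ is the law of the first walk
started from $x$ and conditioned to be alive and at $x$ at time $t$, the
\textit{loop measure} is
\[
\mu^{\rm loop}=\sum_{x\in V_{\rm int}}\int_0^{+\infty}
\PP_t^{x,x}\,p(t,x,x)\,\frac{dt}{t}.
\]

\begin{prop}
\label{Prop ratio}
The ratio $Z_\sigma/Z$ equals each of the four quantities
\begin{gather*}
\Big(\frac{\det G_\sigma}{\det G}\Big)^{1/2},
\qquad\qquad
\Big(\frac{\operatorname{det}_{\LS_+}A^{\rm db}_\sigma}
{\operatorname{det}_{\LS_-}A^{\rm db}_\sigma}\Big)^{1/2},
\\
\exp\Big(-\sum_{\hat x\in\mathcal D}\int_0^{+\infty}
p^{\rm db}_\sigma(t,\hat x,\psi(\hat x))\,\frac{dt}{t}\Big),
\qquad
\exp\big(-\mu^{\rm loop}(\hol^\sigma=-1)\big).
\end{gather*}
\end{prop}

\begin{proof}
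The first expression is the Gaussian integral
$Z_\sigma=\det(2\pi G_\sigma)^{1/2}$. Sending $\varphi$ to the function
$(x,s)\mapsto\varphi(x)$ identifies $A$ with the restriction of
$A^{\rm db}_\sigma$ to $\LS_+$. Sending $\varphi$ to
$(x,s)\mapsto s\varphi(x)$ identifies $A_\sigma$ with its restriction to
$\LS_-$. This gives the second expression.

Next, compute the trace of $f\mapsto e^{-tA^{\rm db}_\sigma}(f\circ\psi)$ in
the canonical basis and in the decomposition $\LS_+\oplus\LS_-$:
\[
2\sum_{\hat x\in\mathcal D}p^{\rm db}_\sigma(t,\hat x,\psi(\hat x))
=\Tr e^{-tA}-\Tr e^{-tA_\sigma}.
\]
Pair the eigenvalues of $A$ with those of $A_\sigma$, and use
$\int_0^{+\infty}(e^{-\lambda t}-e^{-\lambda't})\,dt/t=\log(\lambda'/\lambda)$.
The integral of the right-hand side against $dt/t$ is then
$\log(\det A_\sigma/\det A)=-2\log(Z_\sigma/Z)$. This gives the third
expression.

Finally, the walk on the cover is the lift of the walk on $\LG$, and a loop
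rooted at $x$ has holonomy $-1$ exactly when its lift from $\hat x=(x,s)$ ends
at $\psi(\hat x)$. Hence
$p(t,x,x)\,\PP_t^{x,x}(\hol^\sigma=-1)=p^{\rm db}_\sigma(t,\hat x,\psi(\hat x))$,
which gives the fourth expression.
\end{proof}

\section{Recovering the signs of the twisted field}
\label{Sec signs}

Facts (a) and (b) come from explicit maps on paths. Composing them gives a
deterministic transformation that turns the conditioned field into
$\tilde\phi_\sigma$ itself.

Fix an order on $\{-1,1\}^V$. For $f\in\LT_\sigma$, let $\tau_f$ be the first
$\tau$ such that $f\in\LN_{\tau\cdot\sigma}$. It depends only on $|f|$. Define
$\Theta f$ by applying three operations to the restriction of $f$ to each
segment $I_e$.
\begin{enumerate}
\item If $(\tau_f\cdot\sigma)(e)=-1$, apply the reflection $R$.
\item Multiply the whole path by $\tau_f(e_-)$.
\item Multiply the second half of the path by $\sigma(e)$.
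\end{enumerate}

\begin{cor}
\label{Cor signs}
The law of $\Theta\tilde\phi$ given $\{\tilde\phi\in\LT_\sigma\}$ is the law
of $\tilde\phi_\sigma$.
\end{cor}

\begin{proof}
Let $\widehat M_\sigma$ be given by \eqref{Eq product} with $\W_e$ in place of
$\nu_e$. It is a measure on families of paths $w=(w_e)_{e\in E}$, equal to
$Z_\sigma$ times the law of $(B_e)_{e\in E}$. Fix $\tau$, and perform the
operations with $\tau$ in place of $\tau_f$. By Lemma \ref{Lem reflect},
operation (1) sends $\widehat M$ to $\widehat M_{\tau\cdot\sigma}$, when both
are restricted to $\{|w|\in\LN_{\tau\cdot\sigma}\}$. By the same lemma and the
change of variables in (a), operation (2) sends
$\widehat M_{\tau\cdot\sigma}$ to $\widehat M_\sigma$. Neither operation
changes $|w|$, so together they send $\widehat M$ to $\widehat M_\sigma$, when
both are restricted to $\{|w|\in\LT_\sigma,\ \tau_{|w|}=\tau\}$.

Sum over $\tau$, use (c) and divide by $Z_\sigma$. We find that operations (1)
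and (2) turn the conditioned field into a family with the law of
$(B_e)_{e\in E}$. Operation (3) is the definition of $\tilde\phi_\sigma$ in
terms of that family.
\end{proof}

\begin{rem}
The rule in \cite[Section 3.4]{Lup22} is a different one, based on a
bicoloring. Both rules multiply $\tilde\phi$ by a $\{-1,1\}$-valued function
that is determined by $|\tilde\phi|$ and that, within $\{\tilde\phi\neq0\}$,
changes sign exactly at the midpoints of the edges with $\sigma(e)=-1$. The
product of two such functions is constant on each sign cluster. Given
$|\tilde\phi|$, the signs of the clusters are independent and uniform
\cite[Lemma 3.2]{Lup16}. So Corollary \ref{Cor signs} holds for that rule as
well.
\end{rem}

\begin{thebibliography}{New94}

\bibitem[AL26]{AL26}
J.~Aru and T.~Lupu.
Renormalised two-point functions of CLE$_4$ gaskets.
arXiv:2604.15146, 2026.

\bibitem[Har53]{Har53}
F.~Harary.
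On the notion of balance of a signed graph.
\textit{Michigan Math. J.}, 2:143--146, 1953.

\bibitem[KL21]{KL21}
A.~Kassel and T.~L\'evy.
Covariant Symanzik identities.
\textit{Probab. Math. Phys.}, 2(3):419--475, 2021.

\bibitem[LJ11]{LJ11}
Y.~Le~Jan.
\textit{Markov paths, loops and fields}.
Lecture Notes in Math. 2026, Springer, 2011.

\bibitem[Lup16]{Lup16}
T.~Lupu.
From loop clusters and random interlacements to the free field.
\textit{Ann. Probab.}, 44(3):2117--2146, 2016.

\bibitem[Lup22]{Lup22}
T.~Lupu.
An equivalence between gauge-twisted and topologically conditioned scalar
Gaussian free fields.
arXiv:2209.07901, 2022.

\bibitem[LW16]{LW16}
T.~Lupu and W.~Werner.
A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free
field.
\textit{Electron. Commun. Probab.}, 21, paper no.~13, 2016.

\bibitem[LW18]{LW18}
T.~Lupu and W.~Werner.
The random pseudo-metric on a graph defined via the zero-set of the Gaussian
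free field on its metric graph.
\textit{Probab. Theory Related Fields}, 171:775--818, 2018.

\bibitem[LW25]{LW25}
T.~Lupu and W.~Werner.
Intensity doubling for Brownian loop-soups in high dimensions.
arXiv:2511.21670, 2025.

\bibitem[MP10]{MP10}
P.~M\"orters and Y.~Peres.
\textit{Brownian motion}.
Cambridge University Press, 2010.

\bibitem[New94]{New94}
C.~M.~Newman.
Disordered Ising systems and random cluster representations.
In \textit{Probability and Phase Transition}, Kluwer, 1994.

\bibitem[Wer25]{Wer25}
W.~Werner.
A switching identity for cable-graph loop soups and Gaussian free fields.
arXiv:2502.06754, 2025.

\end{thebibliography}

\end{document}
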